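\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\RM}{\mathrm M}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{An elementary proof of topological flatness for orthogonal spin local models}
\author{Claude}
\date{Autonomous unpublished manuscript}

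\begin{abstract}
Consider a split quadratic space of even dimension over a complete discretely
valued field of residue characteristic different from $2$. J.~Yang proved that
the Pappas--Rapoport spin local model of any self-dual lattice chain in this
space is topologically flat. We give a short, self-contained proof that treats
all parahoric levels at once. A point of the special fiber is encoded by a
symmetric chord diagram, uncrossing two chords deforms the point, and Euler
circuits show which chords to uncross. Affine flag varieties, the Bruhat order
and admissible sets are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The singularities of a PEL moduli space with parahoric level structure are
described by a projective scheme defined through linear algebra, the naive local
model of Rapoport and Zink \cite{RZ}. Genestier found that for even orthogonal
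groups this scheme can fail to be flat (see \cite[\S2.3]{PRS}), and Pappas and
Rapoport \cite{PR} introduced their spin condition as a correction.

Fix a complete discrete valuation ring $\CO$ with fraction field $F$, uniformizer
$\pi$ and residue field $k$, where $\operatorname{char}k\neq2$. Let $(V,\psi)$ be
a split non-degenerate symmetric bilinear space over $F$ of dimension $2n\geq2$.
A self-dual periodic lattice chain $\CL$ in $V$ determines the naive local model
$\RM^\naive_\CL$ and two closed subschemes $\RM^\pm_\CL$, the spin local models
(Definition \ref{defn-models}). The generic fibers of $\RM^\pm_\CL$ are the two
components of the Grassmannian of Lagrangian subspaces of $V$.

Pappas and Rapoport conjectured that $\RM^\pm_\CL$ is flat
\cite[Conjecture 8.1]{PR}. The topological part of this statement was proved by
Smithling \cite{Sm} at Iwahori level and by Yang \cite{Y1} at every level.
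Building on it, Yang proved the full conjecture for split forms in \cite{Y2}. The
quasi-split, non-split case is due to Yang, Zachos and Zhao \cite{YZZ}.

\subsection{Main result}
We give a new proof of the main theorem of \cite{Y1}.

\begin{thm}[{Yang \cite[Theorem 1.3]{Y1}}]\label{thm-main}
For every self-dual periodic lattice chain $\CL$ and either sign, $\RM^\pm_\CL$
is topologically flat: its generic fiber is a dense subset.
\end{thm}

\begin{remark}
\begin{enumerate}
\item The proof in \cite{Y1} classifies the parahoric subgroups and embeds the
special fiber in an affine flag variety. For chains generated by one lattice, it
enumerates the Schubert cells and lifts a point of each. It reaches arbitrary
chains through two general theorems: the description of the special fiber of the
flat closure by the admissible set \cite{PZ}, and the vertexwise criterion of
Haines and He \cite{HH}.

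More recently, Louren\c co, Richarz, Viehmann and Wedhorn \cite{LRVW} obtained
topologically flat moduli descriptions for a large class of groups, including the
split orthogonal ones. Their arguments also pass through admissible sets. They
use either \cite{HH} together with the quantum Bruhat graph, or known equalities
between admissible and permissible sets.

\item The proof below needs none of this. Beyond the definition of the models and
the basic facts recalled with it in \S\ref{subsec-models}, it uses Witt
cancellation, the existence of Euler circuits, and an extension of the residue
field. No distinction between levels is made. We do not reprove the
classification of parahoric subgroups or the stratification found in \cite{Y1},
and we say nothing about reducedness.
\end{enumerate}
\end{remark}

\subsection{}
The argument runs as follows. In a suitable hyperbolic basis, a $k$-point of
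$\RM^\naive_\CL$ consists of coordinate subspaces. We record it by $2n$ directed
chords of a circle, which are paired by a reflection. When two chords cross or
follow one another, exchanging their heads gives a new point, and a root subgroup
degenerates the new point to the old one. Suppose that we can pick one chord from
each pair so that the chosen chords form closed paths. Then exchanges shorten
these paths to loops, and a diagram of loops visibly lifts to $\CO$.

To make such a choice, we fold the circle by the reflection and lift Euler
circuits of the folded graph. A lift may fail to close up. We therefore first
merge any two components of the folded graph whose chords cross. After that, a
lift which does not close up would force Lagrangians of opposite signs to occur
in the point, and the spin condition forbids this.

Several of the ingredients have earlier sources. Moving by reflections to a
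translation, and lifting only the translations, is the method of
Kottwitz--Rapoport \cite{KR} and G\"ortz \cite{Go}. Smithling \cite{Sm} carried
it out for the Iwahori spin model, and Lemma \ref{lem-spin} is the easy direction
of his combinatorial form of the spin condition. Chord diagrams and their
uncrossing come from Postnikov \cite[\S\S16--17]{Po}. A symmetric version appears
in Lam--Williams \cite{LW}, and the link with the special fiber in type A is
developed by Feigin, Lanini and P\"utz \cite{FLP}. Li \cite{Li} lifts coordinate
points of linear and symplectic local models cycle by cycle, distinguishing
self-dual cycles from dual pairs. The step that we believe to be new is the
argument with the folded graph in \S\ref{subsec-general}, which replaces the
theory of admissible sets.

\subsection{Organization}
Section \ref{sec-chains} produces a common hyperbolic basis for two lattice
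chains. Section \ref{sec-models} recalls the local models and translates their
$k$-points into chord diagrams. Theorem \ref{thm-main} is proved in
Section \ref{sec-flat}.

\subsection{Notation}
We normalize the valuation by $\val\pi=1$. The dual of a lattice $\Lambda$ is
$\Lambda^\vee=\{v\in V\mid\psi(v,\Lambda)\subset\CO\}$. Put $A=\{1,\dots,2n\}$
and $a^*=2n+1-a$ for $a\in A$. A basis $(e_a)_{a\in A}$ of $V$ is
\emph{hyperbolic} if $\psi(e_a,e_b)=\delta_{a^*,b}$. A \emph{transversal} is a
subset of $A$ containing exactly one element of each pair $\{a,a^*\}$. For
$t\in\BR$, we write $\|t\|\in[0,\half]$ for the distance from $t$ to $\BZ$.

\section{Self-dual lattice chains and norms}\label{sec-chains}

\subsection{Filtrations}\label{subsec-filt}
A \emph{self-dual periodic lattice chain} is a non-empty set of lattices in $V$,
totally ordered by inclusion and stable under $\Lambda\mapsto\pi^{\pm1}\Lambda$
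and $\Lambda\mapsto\Lambda^\vee$. We shall index such chains by real numbers.

\begin{defn}
Let $X\subset\BR$ be closed and discrete, with $X=X+1=-X$. A \emph{self-dual
filtration with jumps in $X$} is a decreasing, locally constant family of
lattices $(\Lambda_s)_{s\in\BR\setminus X}$ such that
\[
\Lambda_{s+1}=\pi\Lambda_s,\qquad \Lambda_s^\vee=\Lambda_{1-s}.
\]
\end{defn}

Given a chain $\CL$, list its members in decreasing order as
$(\Lambda^{(j)})_{j\in\BZ}$. There are integers $m\geq1$ and $j_0$ such that
$\pi\Lambda^{(j)}=\Lambda^{(j+m)}$ and $(\Lambda^{(j)})^\vee=\Lambda^{(j_0-j)}$
for all $j$. Put
\[
\Lambda_s=\Lambda^{(j)}\quad\text{for}\quad
\Bigl|s-\frac12-\frac{2j-j_0}{2m}\Bigr|<\frac1{2m},
\]
and let $X$ be the set of endpoints of these intervals. This is a self-dual
filtration, and the components of $\BR\setminus X$ correspond bijectively to the
members of $\CL$.

\subsection{Common hyperbolic bases}
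The next result is the familiar fact that two points of the building lie in one
apartment; see \cite{BT,AN,SP}. We include a proof, in the manner of Goldman and
Iwahori \cite{GI}.

\begin{prop}\label{prop-basis}
Let $(\Lambda_s)$ and $(\Lambda'_s)$ be self-dual filtrations with jumps in $X$
and $X'$. There are a hyperbolic basis $(e_a)$ and numbers $x_a=-x_{a^*}\in X$
and $x'_a=-x'_{a^*}\in X'$ such that
\[
\Lambda_s=\bigoplus_{a}\pi^{\lfloor s-x_a\rfloor}\CO e_a,\qquad
\Lambda'_s=\bigoplus_{a}\pi^{\lfloor s-x'_a\rfloor}\CO e_a .
\]
\end{prop}

\begin{proof}
Set $\alpha(v)=\sup\{s\mid v\in\pi\Lambda_s\}$, which lies in $X$ for $v\ne0$.
This is a norm: $\alpha(cv)=\val c+\alpha(v)$ and
$\alpha(v+w)\geq\min\{\alpha(v),\alpha(w)\}$. For $s\notin X$, the equality
$\Lambda_s=(\pi\Lambda_{-s})^\vee$ reads
\begin{equation}\label{eq-normdual}
\alpha(v)>s\iff\val\psi(v,w)>0\ \text{ for all $w$ with }\alpha(w)>-s.
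\end{equation}
It has two consequences.
\begin{enumerate}
\item[(N1)] $\val\psi(v,w)\geq\alpha(v)+\alpha(w)$ for all $v,w$.
\item[(N2)] For each $v\neq0$ there is $w$ with $\psi(v,w)=1$ and
$\alpha(w)\geq-\alpha(v)$.
\end{enumerate}
For (N1), we may assume $\psi(v,w)=1$; then \eqref{eq-normdual} leaves no room
for an $s\notin X$ with $-\alpha(w)<s<\alpha(v)$. For (N2), apply
\eqref{eq-normdual} with $s$ slightly larger than $\alpha(v)$. As $X=-X$ is
discrete, we obtain $w$ with $\alpha(w)\geq-\alpha(v)$ and $\val\psi(v,w)\leq0$,
and we divide it by $\psi(v,w)$.

Define $\alpha'$ likewise. On $V\setminus\{0\}$, the function $\alpha-\alpha'$ is
bounded and has finitely many values modulo $\BZ$, so it has finitely many
values. Choose an isotropic $v\neq0$ for which $|\alpha(v)-\alpha'(v)|$ is
maximal among isotropic vectors. By symmetry, assume $\alpha(v)\geq\alpha'(v)$.
Take $w_0$ as in (N2) for $v$ and $\alpha'$, and put
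$w=w_0-\half\psi(w_0,w_0)v$. Then $w$ is isotropic, $\psi(v,w)=1$, and (N1) gives
\[
\alpha'(w)\geq-\alpha'(v),\qquad \alpha(w)\leq-\alpha(v).
\]
Hence $\alpha'(w)-\alpha(w)\geq\alpha(v)-\alpha'(v)$. By maximality, both
displayed inequalities are equalities.

It follows from (N1) that the projection $u\mapsto u-\psi(u,w)v-\psi(u,v)w$ onto
$\langle v,w\rangle^\perp$ decreases neither norm. Thus (N1) and (N2) hold for
both norms on $\langle v,w\rangle^\perp$, which is split by Witt cancellation.
Repeating the construction there, we arrive at a hyperbolic basis for which
$x_a=\alpha(e_a)$ and $x'_a=\alpha'(e_a)$ satisfy $x_{a^*}=-x_a$ and
$x'_{a^*}=-x'_a$.

If $u=\sum c_ae_a$, then $\val c_a=\val\psi(u,e_{a^*})\geq\alpha(u)-x_a$.
Therefore $\alpha(u)=\min_a(\val c_a+x_a)$. Since
$\Lambda_s=\{u\mid\alpha(u)>s-1\}$, the formula for $\Lambda_s$ follows. The same
argument applies to $\Lambda'_s$.
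\end{proof}

\section{Local models and chord diagrams}\label{sec-models}

From now on we fix $\CL$, together with the filtration $(\Lambda_s)$ and the set
$X$ constructed in \S\ref{subsec-filt}. The letter $s$ always denotes an element
of $\BR\setminus X$.

\subsection{Naive and spin local models}\label{subsec-models}
We recall the classical decomposition $\bigwedge^nV=W_+\oplus W_-$ into two
$\SO(V)$-stable subspaces; see \cite[\S7.1]{PR}. It is compatible with field
extensions. For a Lagrangian (that is, totally isotropic and $n$-dimensional)
subspace $U\subset V$, the line $\bigwedge^nU$ lies in one of the two summands,
whose sign we call $\sgn U$. This sign distinguishes the two components
$\OGr_\pm$ of the Grassmannian of Lagrangians, and
\begin{equation}\label{eq-sign}
\sgn U\cdot\sgn U'=(-1)^{\dim U/(U\cap U')}.
\end{equation}

\begin{defn}[{\cite{RZ}, \cite[\S8.2]{PR}}]\label{defn-models}
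For an $\CO$-algebra $R$, an $R$-point of $\RM^\naive_\CL$ is a family of
locally direct summands $\CF_\Lambda\subset\Lambda\otimes R$ of rank $n$, indexed
by $\Lambda\in\CL$, with two properties. First, $\CF_{\Lambda^\vee}$ is the
annihilator of $\CF_\Lambda$. Second, the maps induced by the inclusions in $\CL$
and by the isomorphisms $\pi\colon\Lambda\to\pi\Lambda$ respect the family.

The point belongs to $\RM^\pm_\CL$ if, for every $\Lambda$, the line
$\bigwedge^n\CF_\Lambda$ lies in the image of
\begin{equation}\label{eq-spin}
\textstyle\bigl(W_\pm\cap\bigwedge^n\Lambda\bigr)\otimes R\longrightarrow
\bigwedge^n(\Lambda\otimes R).
\end{equation}
\end{defn}

The scheme $\RM^\naive_\CL$ is projective over $\CO$, with generic fiber
$\OGr_+\sqcup\OGr_-$. It contains $\RM^\pm_\CL$ as a closed subscheme with
generic fiber $\OGr_\pm$.

\subsection{Points of the special fiber}
Call a hyperbolic basis $(e_a)$ \emph{adapted} if
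$\Lambda_s=\bigoplus_a\pi^{\lfloor s-x_a\rfloor}\CO e_a$ for some numbers
$x_a=-x_{a^*}\in X$. We then write $\bar e_a$ for the class of
$\pi^{\lfloor s-x_a\rfloor}e_a$ in $\Lambda_s/\pi\Lambda_s$. Given an adapted
basis, consider vectors $y\in X^A$ satisfying, for all $a$,
\begin{equation}\label{eq-diagram}
x_a\leq y_a\leq x_a+1,\qquad y_a+y_{a^*}=1.
\end{equation}
We picture $a\in A$ as a directed \emph{chord} of the circle $\BR/\BZ$, with tail
$x_a$ and head $y_a$. It is a \emph{loop} if $y_a-x_a\in\{0,1\}$. The reflection
$t\mapsto-t$ carries the chord $a$ to the chord $a^*$. Put
\[
E_s=\{a\in A\mid s\in(x_a,y_a)+\BZ\}.
\]
Up to endpoints, the arc $(x_{a^*},y_{a^*})=(-x_a,1-y_a)$ is the complement of
the reflected arc $(-y_a,-x_a)$. Hence
\begin{equation}\label{eq-dual}
a^*\in E_s\iff a\notin E_{-s}.
\end{equation}
For $P\subset A$, as $s$ increases past $t\in X$, the number $|P\cap E_s|$
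changes by
\begin{equation}\label{eq-jump}
\#\{\text{chords in $P$ with tail $t$}\}-\#\{\text{chords in $P$ with head $t$}\}.
\end{equation}

\begin{defn}
A subset $P\subset A$ is \emph{balanced} if \eqref{eq-jump} vanishes for all $t$,
or equivalently if $|P\cap E_s|$ is independent of $s$. A \emph{diagram} is a
vector $y\in X^A$ satisfying \eqref{eq-diagram} for which $A$ is balanced.
\end{defn}

\begin{prop}\label{prop-points}
For each diagram $y$, the subspaces
$\CF_s=\langle\bar e_a\mid a\in E_s\rangle\subset\Lambda_s/\pi\Lambda_s$ form a
point $z(y)\in\RM^\naive_\CL(k)$. Every $k$-point arises in this way from some
adapted basis and some diagram.
\end{prop}

\begin{proof}
Taking preimages in $\Lambda_s$ identifies the $k$-points with the decreasing,
locally constant families of lattices $(L_s)$ such that
\[
L_{s+1}=\pi L_s,\qquad L_{1-s}=\pi L_s^\vee,\qquad
\pi\Lambda_s\subset L_s\subset\Lambda_s,\qquad \dim_kL_s/\pi\Lambda_s=n.
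\]
The first two conditions say that $\Lambda'_s=L_{s-1/2}$ is a self-dual
filtration with jumps in $X+\half$. If they hold, Proposition \ref{prop-basis},
with $y_a=x'_a+\half$, gives an adapted basis in which
\[
L_s=\bigoplus_a\pi^{1+\lfloor s-y_a\rfloor}\CO e_a,\qquad y_a\in X,\quad
y_a+y_{a^*}=1.
\]
Conversely, any family of this form satisfies the first two conditions. For such
a family, the third condition means $x_a\leq y_a\leq x_a+1$, and then
$L_s/\pi\Lambda_s=\langle\bar e_a\mid a\in E_s\rangle$. Finally,
$|E_s|+|E_{-s}|=2n$ by \eqref{eq-dual}, so the fourth condition holds exactly
when $|E_s|$ is constant.
\end{proof}

\subsection{The spin condition}
Let $y$ be a diagram. A chord $a$ \emph{covers} a point $t\in[0,\half]$ if $t$
lies strictly between $\|x_a\|$ and $\|y_a\|$. Equivalently, the endpoints of $a$
separate $t$ from $-t$ on the circle. For $s\in(0,\half)$ this means that $a$
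lies in exactly one of $E_s$ and $E_{-s}$. By \eqref{eq-dual},
\begin{equation}\label{eq-cover}
\text{$a$ covers $s$}\iff\text{$E_s$ contains both or neither of $a,a^*$}.
\end{equation}
A \emph{gap} is an $s\in(0,\half)\setminus X$ covered by no chord. Thus $E_s$ is
a transversal when $s$ is a gap. For a transversal $E$, let $\sgn E$ be the sign
of the Lagrangian $U_E=\langle e_a\mid a\in E\rangle\subset V$.

\begin{defn}
For $\eps\in\{\pm\}$, a diagram is \emph{$\eps$-permissible} if $\sgn E_s=\eps$
for every gap $s$.
\end{defn}

\begin{lemma}[{cf.\ \cite[\S7.4]{Sm}}]\label{lem-spin}
If $z(y)\in\RM^\eps_\CL(k)$, then $y$ is $\eps$-permissible.
\end{lemma}

\begin{proof}
Let $s$ be a gap and $E=E_s$. Since $E$ is a transversal, the line
$\bigwedge^nU_E$ is an entire weight space of $\bigwedge^nV$ for the torus of
$\SO(V)$ that is diagonal in $(e_a)$. If $\sgn E=-\eps$, this weight does not
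occur in $W_\eps$. The $E$-th Pl\"ucker coordinate for the basis
$(\pi^{\lfloor s-x_a\rfloor}e_a)$ of $\Lambda_s$ then vanishes on $W_\eps$, hence
on the image of \eqref{eq-spin}. But it does not vanish on $\bigwedge^n\CF_s$.
\end{proof}

\section{Topological flatness}\label{sec-flat}

Fix a sign $\eps$, and let $Z$ be the closure of $\OGr_\eps$ in $\RM^\naive_\CL$.
Until the proof of Theorem \ref{thm-main}, we assume that $k$ is algebraically
closed, and we fix an adapted basis. Our goal is to show that $z(y)\in Z$ for
every $\eps$-permissible diagram $y$.

\subsection{Exchanging heads}
Two chords \emph{cross} if their four endpoints are distinct and the endpoints of
one separate those of the other on the circle.

\begin{lemma}\label{lem-exchange}
Let $a$ and $b\neq a,a^*$ be chords of a diagram $y$, neither of them a loop.
Suppose that they cross, or that the head of $a$ is the tail of $b$. Then there
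is a diagram $y'$, with associated sets $E'_s$, such that:
\begin{enumerate}
\item its chords are obtained from those of $y$ by exchanging the heads of $a$
and $b$, and the heads of $a^*$ and $b^*$;
\item $|P\cap E'_s|=|P\cap E_s|$ for all $s$ and all transversals $P$ containing
$a$ and $b$;
\item if $z(y')\in Z$, then $z(y)\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $e_b,e_{b^*}$ by $\pi^je_b,\pi^{-j}e_{b^*}$ shifts $(x_b,y_b)$ by $j$
and $(x_{b^*},y_{b^*})$ by $-j$. It does not affect the chords, the sets $E_s$ or
the point attached to any diagram. The same holds for $a$. After such shifts, and
possibly interchanging $a$ and $b$, we may assume
\begin{equation}\label{eq-order}
x_a<x_b\leq y_a<y_b\leq x_a+1.
\end{equation}
Indeed, for crossing chords the cyclic order of the endpoints is
$x_a,x_b,y_a,y_b$ or $x_b,x_a,y_b,y_a$. In the other case, shift so that
$x_b=y_a$. Then either \eqref{eq-order} holds, or
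$x_b<x_a+1<y_b<y_a+1=x_b+1$, which is \eqref{eq-order} for the pair $(b,a)$ after
shifting $a$ by $1$.

Define $y'$ by exchanging $y_a$ with $y_b$ and $y_{a^*}$ with $y_{b^*}$. The
equalities in \eqref{eq-diagram} and the balance of $A$ are preserved. The
inequalities in \eqref{eq-diagram} hold for $a,b$ by \eqref{eq-order}, and hence
for $a^*,b^*$. So $y'$ is a diagram satisfying (1).

For $c\in\CO$, define $g_c\in\SO(V)$ by
\[
e_a\mapsto e_a+ce_b,\qquad e_{b^*}\mapsto e_{b^*}-ce_{a^*},
\]
the other basis vectors being fixed. As $x_a<x_b$ and $x_{b^*}<x_{a^*}$, it
stabilizes every $\Lambda_s$. It therefore acts on $\RM^\naive_\CL$, preserving
$\OGr_\eps$ and $Z$.

For each of the points $z(y)$, $z(y')$ and $g_cz(y')$, the space $\CF_s$ is the
direct sum of a part in $\langle\bar e_a,\bar e_b\rangle$, a part in
$\langle\bar e_{a^*},\bar e_{b^*}\rangle$, and a part in the span of the other
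basis vectors. The third part is the same for all these points. The second is the
annihilator of the first part of $\CF_{1-s}$. Over one period, the first part is
as follows, where $\bar c\in k$ is the residue of $c$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
s\in & (x_a,x_b) & (x_b,y_a) & (y_a,y_b) & (y_b,x_a+1)\\ \hline
z(y) & \langle\bar e_a\rangle & \langle\bar e_a,\bar e_b\rangle
     & \langle\bar e_b\rangle & 0\\
z(y') & \langle\bar e_a\rangle & \langle\bar e_a,\bar e_b\rangle
     & \langle\bar e_a\rangle & 0\\
g_cz(y') & \langle\bar e_a\rangle & \langle\bar e_a,\bar e_b\rangle
     & \langle\bar e_a+\bar c\,\bar e_b\rangle & 0
\end{array}
\]
The first two rows give (2). The last row shows that $\bar c\mapsto g_cz(y')$
extends to a morphism $\mathbb P^1_k\to\RM^\naive_\CL$ sending $\infty$ to
$z(y)$. If $z(y')\in Z$, this morphism maps the dense subset $\mathbb A^1(k)$
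into the closed set $Z$. This proves (3).
\end{proof}

\subsection{The balanced case}
For a diagram $y$, a transversal $P$ and $s\in(0,\half)$, put
\[
\sigma_s(P)=(-1)^{|P\setminus E_s|}\sgn P.
\]
By \eqref{eq-sign},
\begin{equation}\label{eq-gap}
\sigma_s(P)=\sgn E_s\qquad\text{if $s$ is a gap.}
\end{equation}
If $P$ is balanced, then $\sigma_s(P)$ does not depend on $s$, and we denote it
by $\sigma(P)$.

\begin{prop}\label{prop-balanced}
If a diagram $y$ has a balanced transversal $P$ with $\sigma(P)=\eps$, then
$z(y)\in Z$.
\end{prop}

\begin{proof}
We use induction on the number of non-loops in $P$. If there are none, all chords
are loops. Then $E_s=E$ is constant, and it is a transversal of sign $\eps$ by
\eqref{eq-gap}. The family $(U_E\cap\Lambda)_{\Lambda\in\CL}$ is an $\CO$-point
of $\RM^\naive_\CL$ with generic point in $\OGr_\eps$ and special point $z(y)$.

Otherwise, let $a\in P$ be a non-loop. As $P$ is balanced, the head of $a$ is the
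tail of a non-loop $b\in P$, and necessarily $b\neq a,a^*$. Apply
Lemma \ref{lem-exchange}. In $y'$ the chord $b$ is a loop, so $P$ has fewer
non-loops. By part (2) of the lemma, $P$ is still balanced, with the same value
of $\sigma$. Hence $z(y')\in Z$, and so $z(y)\in Z$.
\end{proof}

\subsection{The general case}\label{subsec-general}
The \emph{folded graph} of a diagram has vertex set $X\cap[0,\half]$, and one
edge from $\|x_a\|$ to $\|y_a\|$ for each pair $\{a,a^*\}$. By a
\emph{component} we mean a connected component of this graph; the chords of a
component are those lying over its edges. Since $A$ is balanced, in-degree equals
out-degree at every vertex. Each component therefore has an Euler circuit, that
is, a closed directed path using each of its edges exactly once. (Paths may
repeat vertices.)

The \emph{span} of a component $C$ is the smallest closed interval containing its
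vertices. By connectedness, a point of the span which is not a vertex of $C$ is
covered by a chord of $C$. Consequently, the gaps are exactly the
$s\in(0,\half)\setminus X$ that lie in no span.

\begin{prop}\label{prop-noncrossing}
Let $y$ be an $\eps$-permissible diagram in which chords of different components
never cross. Then $y$ has a balanced transversal $P$ with $\sigma(P)=\eps$.
\end{prop}

\begin{proof}
Call a component $C$ \emph{symmetric} if, for one of its vertices $t$, the points
$t$ and $-t$ of the circle are joined by an undirected path of chords of $C$.
Since paths in $C$ lift to paths of chords, the same then holds for all its
vertices. A component containing $0$ or $\half$ is symmetric, by the empty path.
We claim:
\begin{equation}\label{eq-claim}
\text{a vertex of a symmetric component lies in the span of no other component.}
\end{equation}
Otherwise such a vertex $t$ is covered by a chord $b$ of another component, so
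the endpoints of $b$ separate $t$ from $-t$. The path joining $t$ to $-t$ does
not visit these endpoints. One of its chords must then cross $b$, contrary to the
hypothesis.

Let $\delta>0$ be sufficiently small. By \eqref{eq-claim}, if $[p,q]$ is the span
of a symmetric component, then
\begin{equation}\label{eq-ends}
\text{$p-\delta$ is a gap unless $p=0$,}\qquad
\text{$q+\delta$ is a gap unless $q=\half$.}
\end{equation}

In each component $C$ choose a base vertex $t_C$, taking $t_C\in\{0,\half\}$ if
possible. Lift an Euler circuit of $C$ based at $t_C$ to a directed path of
chords starting at $t_C$. This path ends at $t_C$ or at $-t_C$. The chords of all
these paths together form a transversal $P$.

\emph{Every path is closed.} Suppose that the path of $C$ is not. Then $C$ is
symmetric, and by the choice of $t_C$ its span $[p,q]$ lies in $(0,\half)$. For
$t\in X\cap(0,\half)$, the jump \eqref{eq-jump} is $1$ if $t$ is the base vertex
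of a non-closed path, and $0$ otherwise. Such base vertices belong to symmetric
components, so by \eqref{eq-claim} the only one in $[p,q]$ is $t_C$. Therefore
\[
\sigma_{q+\delta}(P)=-\sigma_{p-\delta}(P).
\]
But $p-\delta$ and $q+\delta$ are gaps by \eqref{eq-ends}, so
$\sigma_{p-\delta}(P)=\sigma_{q+\delta}(P)=\eps$ by \eqref{eq-gap}. This is a
contradiction. Hence all paths are closed, and $P$ is balanced.

\emph{The sign.} If there is a gap, then $\sigma(P)=\eps$ by \eqref{eq-gap}.
Suppose that there is none. Then $0$ is a vertex, and by \eqref{eq-ends} its
component also contains $\half$. The closed path of this component thus contains
a directed path $Q$ from $0$ to $\half$. Its mirror image
$Q^*=\{a^*\mid a\in Q\}$ also runs from $0$ to $\half$, so
$P'=(P\setminus Q)\cup Q^*$ is another balanced transversal.

Fix $s\in(0,\half)$. By \eqref{eq-sign} and \eqref{eq-cover}, replacing one
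element $a$ of a transversal by $a^*$ changes $\sigma_s$ exactly when $a$ covers
$s$. As $Q$ runs from $0$ to $\half$, an odd number of its chords cover $s$. Thus
$\sigma(P')=-\sigma(P)$, and one of $P,P'$ has the required sign.
\end{proof}

\begin{thm}\label{thm-perm}
If $y$ is an $\eps$-permissible diagram, then $z(y)\in Z$.
\end{thm}

\begin{proof}
We use induction on the number of components. If chords of different components
never cross, apply Propositions \ref{prop-noncrossing} and \ref{prop-balanced}.

Otherwise, take crossing chords $a,b$ of different components, and let $y'$ be as
in Lemma \ref{lem-exchange}. Exchanging the heads of the two corresponding edges
splices the Euler circuits of the two components into one. These components
therefore merge, while the others are unchanged. The union of the spans can only
grow, so every gap $s$ of $y'$ is a gap of $y$. Applying
Lemma \ref{lem-exchange}(2) and \eqref{eq-gap} to any transversal containing $a$
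and $b$, we get $\sgn E'_s=\sgn E_s=\eps$. So $y'$ is $\eps$-permissible. By
induction $z(y')\in Z$, and hence $z(y)\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $k$ is algebraically closed, Proposition \ref{prop-points},
Lemma \ref{lem-spin} and Theorem \ref{thm-perm} show that $Z$ contains every
$k$-point of $\RM^\eps_\CL$. These points are dense in the special fiber. Hence
the generic fiber $\OGr_\eps$ is dense in $\RM^\eps_\CL$.

In general, choose a complete discrete valuation ring $\CO'\supset\CO$ with
uniformizer $\pi$ and algebraically closed residue field
\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Definition \ref{defn-models} commutes
with this flat base change, so $\RM^\eps_\CL\otimes\CO'$ has dense generic fiber.
The projection $\RM^\eps_\CL\otimes\CO'\to\RM^\eps_\CL$ is surjective and respects
generic fibers, and the theorem follows.
\end{proof}

\begin{example}
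Here is an instance of merging. Take $n=3$ and a maximal chain, so that the
vertices are $0<p<q<r<\half$. Consider the diagram with chords
\[
p\to r\to-p\to-r\to p,\qquad q\to-q\to q .
\]
It has two components and no balanced transversal. The chord $p\to r$ crosses
$q\to-q$. After the exchange there is a single component, and the closed path
$p\to-q\to-r\to p$ is a balanced transversal.
\end{example}

\begin{remark}
Suppose that $\CL$ consists of the multiples of one lattice and of its dual. Then
$X\subset\half\BZ$, so $E_s$ is constant on $(0,\half)$, and every diagram is
$\eps$-permissible for at least one $\eps$. By Theorem \ref{thm-perm},
$\RM^\naive_\CL$ is then itself topologically flat, and is the union of
$\RM^+_\CL$ and $\RM^-_\CL$ as a set. This recovers \cite[Theorem 1.5(1)]{Y1}.
\end{remark}

\end{document}
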